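\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=27mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Waiters who fall short of expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Waiter-Client game with bias $b$ on a finite set $X$, Waiter repeatedly offers $b+1$ new elements of $X$ and Client keeps one of them. Waiter wins if Client's final set belongs to a given increasing family $\cF$. Client is known to win as soon as $b+1\geq 1/q(\cF)$, where $q(\cF)$ is the expectation threshold of $\cF$. Nenadov conjectured that this is always tight up to an absolute constant factor, so that the logarithm in the Kahn--Kalai conjecture has no counterpart for Waiter. We disprove this conjecture. There is a monotone property of $n$-vertex graphs with expectation threshold $O(\ln\ln n/\ln n)$ which Client can avoid even in the unbiased game. The failure is not confined to small biases. For every $b\leq n/\ln^2 n$, there is a monotone graph property whose threshold bias is of order $b$ and whose expectation threshold is $O(1/(b\log^* n))$. On general boards, the conjecture fails even when the threshold bias is linear in the size of the board.
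\end{abstract}

\section{Introduction}\label{sec::intro}

Positional games have been studied since the work of Hales and Jewett~\cite{HJ} and of Erd\H{o}s and Selfridge~\cite{ES}; the books~\cite{TTT,HKSS} give a thorough account of the subject. Although chance plays no part in these games, their outcome can often be read off a random experiment. A player who receives one out of every $b+1$ elements of the board tends to be able to build just what a random set of density $1/(b+1)$ contains. This principle originates with Chv\'atal and Erd\H{o}s~\cite{CE} and is known as the \emph{probabilistic intuition}. The present paper is about a type of game in which the builder can do much better than this, and about how much better he can do in general.

Let $X$ be a finite set and let $\cF\subseteq 2^X$ be an increasing family. We always assume that $\cF$ is non-trivial, that is, $\emptyset\notin\cF$ and $X\in\cF$. For a positive integer $b$, the \emph{Waiter-Client} game $\WC(X,\cF,b)$, introduced by Beck~\cite{becksec} under the name Picker-Chooser, has the following rules. In each round Waiter offers $b+1$ free elements of $X$. Client takes one of them and the others become Waiter's. Once fewer than $b+1$ free elements are left, they all go to Waiter, who wins if Client's set belongs to $\cF$. A larger bias never helps Waiter (see~\cite[Proposition 2.3]{BHKL}), and the \emph{threshold bias} $b(\cF)$ is the least positive $b$ for which Client wins.

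Two probabilistic parameters are natural candidates for predicting $b(\cF)$. The first is the \emph{threshold} $p_c(\cF)$, the density at which a binomial random subset of $X$ belongs to $\cF$ with probability $1/2$. The second is the \emph{expectation threshold} $q(\cF)$ of Kahn and Kalai~\cite{KK}. This is the largest $p$ for which there is a family $\cU\subseteq 2^X$ such that every member of $\cF$ contains a member of $\cU$ and $\sum_{T\in\cU}p^{|T|}\leq 1/2$. Let $\ell(\cF)$ be the maximum of $2$ and the size of a largest minimal member of $\cF$. Park and Pham~\cite{PP} proved the Kahn--Kalai conjecture, which is the upper bound in
\begin{equation}\label{eq::PP}
q(\cF)\leq p_c(\cF)=O\big(q(\cF)\ln \ell(\cF)\big);
\end{equation}
its fractional version had been proved by Frankston, Kahn, Narayanan and Park~\cite{FKNP}. On the side of games, the potential method (see~\cite[Theorem 2.1]{BHKL}) lets Client avoid all members of $\cU$ whenever $\sum_{T\in\cU}(b+1)^{-|T|}<1$. Hence
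\begin{equation}\label{eq::firstMoment}
b(\cF)\leq 1/q(\cF).
\end{equation}

The standard examples suggest that~\eqref{eq::firstMoment} is the whole truth. For the property of containing a fixed graph, the order of the threshold bias was conjectured by Bednarska-Bzd\k{e}ga, Hefetz and \L uczak~\cite{BHL} and determined by Nenadov~\cite{Nen1}, and it is $1/q(\cF)$. More strikingly, Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and \L uczak~\cite{BHKL} showed that the threshold biases for connectivity and Hamiltonicity on $K_n$ are linear in $n$. For both properties $p_c$ is of order $\ln n/n$ and $q$ is of order $1/n$, so Waiter wins back the entire logarithm in~\eqref{eq::PP}. Nenadov~\cite{Nen2} recently proved a lower bound on the threshold bias of an arbitrary increasing family, and proposed the following refinement, which would determine $b(\cF)$ up to a constant factor in all cases.

\begin{conjecture}[{\cite[Conjecture 1.5]{Nen2}}]\label{conj::Nenadov}
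There is an absolute constant $\alpha>0$ such that $b(\cF)\geq\alpha/q(\cF)$ for every non-trivial increasing family $\cF$ on a finite set.
\end{conjecture}

We show that Conjecture~\ref{conj::Nenadov} is false. To the best of our knowledge, no families with $b(\cF)q(\cF)\to 0$ were known before. Our first result gives a large gap when the bias is small.

\begin{theorem}\label{th::smallBias}
Let $K$ be a sufficiently large integer and let $b$ be a positive integer. There is an increasing family $\cF$ on a set of $(512K)^{3K(b+1)}$ elements such that
$$
b(\cF)\leq b\qquad\text{and}\qquad q(\cF)\leq\frac{3}{K(b+1)}\,.
$$
\end{theorem}

For $b=1$, the two sides of~\eqref{eq::firstMoment} thus differ by a factor of $\Omega(\ln\ell(\cF)/\ln\ln\ell(\cF))$. By~\eqref{eq::PP}, this is within a factor of $O(\ln\ln\ell(\cF))$ of the most that a random set can ever lose against the expectation threshold.

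In Theorem~\ref{th::smallBias} the bias is smaller than $\ln|X|$, whereas in the motivating examples it is a power of $|X|$. One might therefore hope to rescue the conjecture by assuming that the bias is large. Our second result shows that this does not help, even if the bias is linear in $|X|$. As usual, $\log^*x$ is the number of times $\log_2$ has to be applied to $x$ in order to obtain a number which is at most $1$.

\begin{theorem}\label{th::largeBias}
For every sufficiently large integer $K$ there is an integer $L$, with $\log^*L\leq 257K$, for which the following holds. For every positive integer $b$ there is an increasing family $\cF$ on a set of at most $Lb$ elements such that
$$
\ell(\cF)\leq L,\qquad b/2\leq b(\cF)\leq b\qquad\text{and}\qquad q(\cF)\leq\frac{7}{Kb}\,.
$$
\end{theorem}

Another natural restriction is to \emph{graph properties}, that is, to families on $X=E(K_n)$ which are closed under isomorphism. This is the setting of~\cite{BHKL}, and symmetry gives Waiter considerable extra freedom. The conjecture fails here as well.

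\begin{theorem}\label{th::graphs}
There is a constant $C$ such that the following hold for every sufficiently large $n$.
\begin{enumerate}[{\bf (i)}]
\item There is a monotone increasing property $\cA$ of $n$-vertex graphs such that Client wins the unbiased game $\WC(E(K_n),\cA,1)$, although $q(\cA)\leq C\ln\ln n/\ln n$.
\item For every integer $1\leq b\leq n/\ln^2n$ there is a monotone increasing property $\cA$ of $n$-vertex graphs such that $b/2\leq b(\cA)\leq b$ and $q(\cA)\leq C/(b\log^*n)$.
\end{enumerate}
\end{theorem}

All three theorems remain true, with the same proofs, for the fractional expectation threshold, which is at least $q(\cF)$. Moreover, Client needs no cleverness to win: choosing at random succeeds with probability at least $1/2$.

We conclude the introduction with an informal account of the proofs, which we compare with two ideas of~\cite{BHKL}. The first is the way in which Waiter saves the logarithm there. He sets aside some edges at every vertex, plays on the remaining ones until few vertices are in trouble, and then serves each of these vertices from its own reserve. To do so he must know in advance which sets, in this case the stars, Client will have to meet. Our construction withholds that knowledge. A winning set consists of a small \emph{key} together with an element from each of many \emph{blocks}, and the blocks depend on the key in a random-like manner. Waiter cannot tell which key he will obtain until he has spent a positive fraction of the board. By then, almost every key has many blocks consisting entirely of Waiter's elements. When the bias is large he can spread his spending thinly, and we then nest the construction so that he has to pay repeatedly in the same place.

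The second idea is Client's strategy in the sub-critical component game of~\cite{BHKL}. There the potential method is applied to tuples of about $\ln n$ paths rather than to single paths, so that it controls a high moment instead of the first. Our potential is similar, but has a product form (Lemma~\ref{lem::product}). The potential of a key is a product over a tuple of polylogarithmically many disjoint pieces of the board, each contributing at most $1/2$. This makes it small enough to be summed over all keys. A much longer tuple pays for the $n!$ symmetries in Theorem~\ref{th::graphs}.

\section{Preliminaries}\label{sec::prelim}

No attempt is made to optimize constants. We write $[t]=\{1,\ldots,t\}$ and, whenever the bias is $b$, we put $Q=b+1$. We will use the following standard Chernoff bounds (see, e.g.,~\cite[Theorem 1.1]{DP}).

\begin{theorem}\label{th::Chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,\beta]$.
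\begin{enumerate}[{\bf (i)}]
\item If $z\geq 6\,\E Z$, then $\Pr[Z\geq z]\leq 2^{-z/\beta}$.
\item If $\beta=1$, then $\Pr[Z<\E Z/2]\leq e^{-\E Z/8}$.
\end{enumerate}
\end{theorem}

Let $\cG$ be an increasing family on a set $V$ and let $t$ be a positive integer. The \emph{blow-up} $\cG[t]$ is the family of all subsets of $V\times[t]$ whose projection to $V$ belongs to $\cG$. We refer to the members of $V$ as \emph{cells}, and to $(v,1),\ldots,(v,t)$ as the elements of the cell $v$. During a game on $V\times[t]$, a cell is \emph{hit} if Client owns at least one of its elements.

Following Talagrand~\cite{Tal} and~\cite{FKNP}, we bound expectation thresholds by means of spread measures. We say that $\cF$ is \emph{$p$-spread} if there is a random set $S$, taking its values in $\cF$, such that $\Pr[T\subseteq S]\leq p^{|T|}$ for every set $T$. The following facts are standard.

\begin{lemma}\label{lem::spreadFacts}
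\begin{enumerate}[{\bf (i)}]
\item If $\cF$ is $p$-spread, then $q(\cF)\leq p$.
\item Let $\cF_1,\ldots,\cF_s$ be $p$-spread families on pairwise disjoint subsets $X_1,\ldots,X_s$ of $X$. Then $\{S\subseteq X: S\cap X_j\in\cF_j\text{ for every }j\}$ is $p$-spread.
\item If $\cG$ is $p$-spread, then $\cG[t]$ is $(p/t)$-spread.
\end{enumerate}
\end{lemma}

\begin{proof}
If every member of $\cF$ contains a member of $\cU$, then $1\leq\sum_{T\in\cU}\Pr[T\subseteq S]\leq\sum_{T\in\cU}p^{|T|}$. This proves (i), and the same computation applies to fractional covers. For (ii), take the union of independent $p$-spread members of $\cF_1,\ldots,\cF_s$. For (iii), take a $p$-spread member of $\cG$ and choose one element from each of its cells, uniformly and independently.
\end{proof}

An offer which is split between several parts of the board looks, from within each part, like a smaller offer from which Client may take nothing. It is therefore convenient to work with the following \emph{relaxed game}, in which Client plays at random. In each round Waiter offers a non-empty set $B$ of at most $Q$ free elements. Client receives at most one of them: each with probability $1/Q$, and none with probability $1-|B|/Q$. All other elements of $B$ go to Waiter. Play continues until there are no free elements.

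Consider a position in which Client's set is $P$ and the set of free elements is $R$. Its \emph{value} $\omega_{\cF}(P,R)$ is the maximum, over all strategies of Waiter, of the probability that Client's final set belongs to $\cF$. Thus $\omega_{\cF}(P,\emptyset)$ is $1$ if $P\in\cF$ and $0$ otherwise, and every legal offer $B\subseteq R$ satisfies
\begin{equation}\label{eq::recursion}
\omega_{\cF}(P,R)\geq\Big(1-\frac{|B|}{Q}\Big)\omega_{\cF}(P,R\setminus B)+\frac1Q\sum_{x\in B}\omega_{\cF}(P\cup\{x\},R\setminus B).
\end{equation}
Since $\cF$ is increasing, $\omega_{\cF}$ is non-decreasing in $P$. It is also non-decreasing in $R$, as Waiter can postpone any additional free elements to the end. Put $\val_b(\cF)=\omega_{\cF}(\emptyset,X)$, with the convention that $\val_b(\cG[0])=0$. By monotonicity in $R$, a position in a blow-up of $\cG$ in which no cell is hit, and every cell has at most $k$ free elements, has value at most $\val_b(\cG[k])$.

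The value serves as Client's potential function in the original game.

\begin{proposition}\label{prop::derandomize}
If $\val_b(\cF)<1$, then Client has a winning strategy for $\WC(X,\cF,b)$.
\end{proposition}

\begin{proof}
When $|B|=Q$, inequality~\eqref{eq::recursion} says that the average value of the $Q$ positions available to Client is at most the current value. He can therefore keep the value below $1$ throughout the game. At the end $\omega_{\cF}(P,\emptyset)\leq\omega_{\cF}(P,R)<1$, that is, $P\notin\cF$.
\end{proof}

Our main tool extends the potential from single pieces of the board to tuples of disjoint pieces. The computation resembles the proof of negative correlation for dependent rounding~\cite{Sri}.

\begin{lemma}\label{lem::product}
Let $\cF_1,\ldots,\cF_s$ be increasing families on pairwise disjoint subsets $X_1,\ldots,X_s$ of $X$. Fix a strategy for Waiter in the relaxed game on $X$, and a history of play leading to a position $(P,R)$. Given this history, the probability that Client's final set $P^*$ satisfies $P^*\cap X_j\in\cF_j$ for every $j\in[s]$ is at most
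$$
\Pi(P,R):=\prod_{j=1}^s\omega_{\cF_j}(P\cap X_j,R\cap X_j).
$$
\end{lemma}

\begin{proof}
At the end of the game $\Pi$ is the indicator of the event in question, so it suffices to show that $\Pi$ is a supermartingale. Suppose that Waiter offers $B$ in a position $(P,R)$. Write $P_j=P\cap X_j$ and $R_j=R\cap X_j$, and set
$$
a_j=\omega_{\cF_j}(P_j,R_j\setminus B),\qquad
g_j=\frac1Q\sum_{x\in B\cap X_j}\Big(\omega_{\cF_j}(P_j\cup\{x\},R_j\setminus B)-a_j\Big).
$$
Monotonicity gives $g_j\geq0$. Moreover, $a_j+g_j\leq\omega_{\cF_j}(P_j,R_j)$. This is~\eqref{eq::recursion} for the offer $B\cap X_j$ if that set is non-empty, and is trivial otherwise. Client receives at most one element, so after the round at most one factor of $\Pi$ differs from the corresponding $a_j$. The expected value of $\Pi$ after the round is therefore
$$
\prod_{j=1}^s a_j+\sum_{j=1}^s g_j\prod_{i\neq j}a_i\leq\prod_{j=1}^s(a_j+g_j)\leq\Pi(P,R). \qedhere
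$$
\end{proof}

The remainder of the paper is arranged as follows. Section~\ref{sec::keys} describes and analyzes one step of our construction. In Section~\ref{sec::proofs} we use it to prove Theorems~\ref{th::smallBias}, \ref{th::largeBias} and~\ref{th::graphs}, and Section~\ref{sec::openprob} collects some open problems.

\section{Keys and blocks}\label{sec::keys}

In this section we transform a family $\cG'$ into a family $\cG$ which is almost as spread as $\cG'$, but in which Waiter needs more elements per cell in order to win.

Let $M$ be larger than a suitable absolute constant, and let $A\geq2$ and $m\geq M$ be integers. The set of cells will be $V=[N]$, where $N=(2A)^{3m}$. Put
\begin{gather*}
\varphi=\frac1{16M},\qquad \eps=\frac{1}{256M},\qquad \lambda=\lceil\log_2M\rceil,\qquad u=\lceil2\log_2N\rceil,\\
r=\lambda u,\qquad s=\lambda r+3,\qquad h=8s(2A)^m,
\end{gather*}
and let $I$ be an index set of size $M^r$. Note that $(2A)^m=N^{1/3}$, and that $N\geq 64^M$ is large, whatever $A$ and $m$ are. Hence
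\begin{equation}\label{eq::sizes}
M\leq m\leq\log_2N,\qquad u<r<s\leq(\log_2N)^2,\qquad hm\leq\frac{N}{2A},\qquad |I|\leq\frac{2^s}{8}\,.
\end{equation}

We begin by choosing the keys and the blocks. Of the three properties below, the first two will be used by Client and the third will control the expectation threshold.

\begin{lemma}\label{lem::design}
One can assign to every $i\in I$ a set $e_i\subseteq V$ of size $r$, called a key, and pairwise disjoint sets $Y_{i,1},\ldots,Y_{i,h}\subseteq V$ of size $m$, called the blocks of this key, so that the following hold.
\begin{description}
\item[(a)] For every $H\subseteq V$ with $|H|\leq\varphi N$, fewer than $2N$ indices $i$ satisfy $|e_i\setminus H|\leq u$.
\item[(b)] For every $D\subseteq V$ with $|D|\geq N/A$, there are fewer than $2N$ indices $i$ for which $D$ contains fewer than $s$ of the blocks $Y_{i,1},\ldots,Y_{i,h}$.
\item[(c)] For every $T\subseteq V$ we have $\frac1{|I|}\sum_{i\in I}(M/2)^{|T\cap e_i|}\leq(1+\eps)^{|T|}$.
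\end{description}
\end{lemma}

\begin{proof}
Choose each key, and each sequence of $h$ disjoint blocks, uniformly at random, with all choices independent. We show that each property fails with probability at most $2/N$.

Fix $H$ as in (a). The probability that $|e_i\setminus H|\leq u$ is at most $\binom ru\varphi^{r-u}\leq2^r\varphi^{r-u}$. The expected number of such indices is thus at most
$$
(2M\varphi)^r\varphi^{-u}=8^{-\lambda u}(16M)^u\leq(16/M^2)^u\leq1 .
$$
By Theorem~\ref{th::Chernoff}(i), there are at least $2N$ of them with probability at most $2^{-2N}$. A union bound over at most $2^N$ sets $H$ handles (a).

Next, fix $D$ as in (b), and reveal the $hm$ cells of the blocks of $e_i$ one at a time. Since $hm\leq N/(2A)$, each of them lies in $D$ with conditional probability at least $1/(2A)$. Hence the number of these blocks which are contained in $D$ stochastically dominates a binomial random variable with parameters $h$ and $(2A)^{-m}$, whose mean is $8s$. By Theorem~\ref{th::Chernoff}(ii), this number is smaller than $s$ with probability at most $e^{-s}\leq1/|I|$. So the expected number of indices counted in (b) is at most $1$, and we finish as for (a).

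Property (c) is trivial for $T=\emptyset$. If $|T|>2N/(Mr)$, then it holds for every choice of the keys, because by~\eqref{eq::sizes}
$$
(1+\eps)^{|T|}\geq e^{\eps|T|/2}\geq\exp\Big(\frac{N}{256M^2r}\Big)\geq M^r .
$$
Assume then that $1\leq|T|\leq2N/(Mr)$, and let $Z_i=(M/2)^{|T\cap e_i|}-1$, so that $0\leq Z_i\leq(M/2)^r$. A fixed set $T'$ is contained in $e_i$ with probability at most $(r/N)^{|T'|}$. Therefore
$$
\E Z_i\leq\sum_{\emptyset\neq T'\subseteq T}\Big(\frac{Mr}{2N}\Big)^{|T'|}=\Big(1+\frac{Mr}{2N}\Big)^{|T|}-1\leq\frac{Mr|T|}{N}\leq\frac{\eps|T|}{6}\,.
$$
As $|I|/(M/2)^r=2^r\geq N^2$, Theorem~\ref{th::Chernoff}(i) yields
$$
\Pr\Big[\sum_{i\in I}Z_i\geq\eps|T||I|\Big]\leq2^{-\eps|T|N^2}\leq N^{-2|T|}.
$$
These probabilities sum to at most $2/N$ over all non-empty sets $T$. If none of these events occurs, then the average in (c) is at most $1+\eps|T|\leq(1+\eps)^{|T|}$.
\end{proof}

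Fix keys and blocks as in Lemma~\ref{lem::design}, and let $\cG'$ be an increasing family on a set of size $m$. Place a copy $\cG_{i,j}$ of $\cG'$ on each block $Y_{i,j}$, and define
\begin{equation}\label{eq::construction}
\cG=\big\{S\subseteq V:\ \text{for some }i\in I,\ e_i\subseteq S\text{ and }S\cap Y_{i,j}\in\cG_{i,j}\text{ for all }j\in[h]\big\}.
\end{equation}
This is a non-trivial increasing family on $V$. Our second lemma shows that demanding a key costs almost nothing in terms of spread.

\begin{lemma}\label{lem::spread}
If $\cG'$ is $p$-spread for some $p\geq2/M$, then $\cG$ is $((1+\eps)p)$-spread.
\end{lemma}

\begin{proof}
Choose $i\in I$ uniformly at random. Then choose independent $p$-spread members of $\cG_{i,1},\ldots,\cG_{i,h}$, and let $S\in\cG$ be the union of these sets and $e_i$. Given $i$, a set $T$ is contained in $S$ with probability at most
$$
p^{|T\setminus e_i|}\leq p^{|T|}(M/2)^{|T\cap e_i|}.
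$$
Averaging over $i$ and applying Property (c) gives $\Pr[T\subseteq S]\leq((1+\eps)p)^{|T|}$.
\end{proof}

Our third lemma is the heart of the argument. It says that, for Waiter, the same demand does have a price, namely $\lceil\eps Q\rceil$ elements of every cell.

\begin{lemma}\label{lem::step}
Let $b$ be a positive integer and let $k$ be an integer with $1\leq k\leq\min\{Q/2,\,A\eps Q\}$. Put $k'=\max\{k-\lceil\eps Q\rceil,0\}$. If $\val_b(\cG'[k'])\leq1/2$, then $\val_b(\cG[k])\leq1/2$.
\end{lemma}

\begin{proof}
Fix a strategy for Waiter in the relaxed game on $V\times[k]$. We say that Waiter \emph{wins through} $i\in I$ if the final set $S$ of hit cells satisfies the condition in~\eqref{eq::construction} with this $i$. We have to show that, with probability at least $1/2$, he wins through no index.

Each element ends up with Client with probability at most $1/Q$. So, whatever Waiter does, a cell which is not yet hit will be hit with probability at most $k/Q\leq1/2$. Applying Lemma~\ref{lem::product} to a $u$-tuple of cells, we obtain the following.
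\begin{description}
\item[$(*)$] Given any history after which at least $u$ cells of $e_i$ are not hit, Waiter wins through $i$ with probability at most $2^{-u}\leq N^{-2}$.
\end{description}

For the purposes of the analysis, we divide the game into two stages.

\bigskip

\noindent\textbf{Stage I:} This stage ends with the first round after which either at least $\varphi QN/2$ elements have been offered in total, or no free elements are left.

\medskip

\noindent\textbf{Stage II:} This stage consists of all the remaining rounds.

\bigskip

We first discard two unlikely events. Let $\mathcal E_1$ be the event that Client receives more than $3\varphi N/4$ elements in Stage I. The number of Client's elements, minus $1/Q$ times the number of offered elements, is a martingale. In a round with offer $B$, its increment has conditional variance at most $|B|/Q$. At most $\varphi QN/2+Q$ elements are offered in Stage I. Hence at the end of this stage the martingale has variance at most $\varphi N/2+1$, and on $\mathcal E_1$ it exceeds $\varphi N/4-1$. By Chebyshev's inequality and~\eqref{eq::sizes},
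$$
\Pr[\mathcal E_1]\leq\frac{\varphi N/2+1}{(\varphi N/4-1)^2}\leq\frac18\,.
$$

Call an index $i$ \emph{ripe} once at most $u$ cells of $e_i$ are not hit. No index is ripe initially, and at most one new cell is hit per round. So at the moment when $i$ becomes ripe, exactly $u$ cells of $e_i$ are not hit. List the indices in the order in which they become ripe, breaking ties by a fixed rule. Let $\mathcal E_2$ be the event that Waiter wins through one of the first $2N$ indices on this list. For each $j\leq2N$ we may condition on the history up to the round in which the $j$th index becomes ripe, if there is such a round, and apply $(*)$. This gives $\Pr[\mathcal E_2]\leq2/N$.

\medskip

Now fix a history of Stage I for which $\mathcal E_1$ does not occur. Let $H$ be the set of hit cells at the end of this stage, so that $|H|\leq3\varphi N/4$. Let $D$ be the set of cells which are not hit and have at most $k'$ free elements at that time. We claim that
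\begin{equation}\label{eq::depleted}
|D|\geq N/A .
\end{equation}
If no free elements are left, then $D=V\setminus H$ and the claim is clear. Otherwise at least $\varphi QN/2$ elements have been offered. At most $k|H|\leq3\varphi QN/8$ of them belong to cells of $H$. A cell outside $H\cup D$ has more than $k-\lceil\eps Q\rceil$ free elements, so fewer than $\eps Q$ of its elements have been offered. As $\eps=\varphi/16$, the number of offered elements in cells of $D$ is therefore at least
$$
\Big(\frac12-\frac38-\frac1{16}\Big)\varphi QN=\eps QN .
$$
Each cell has $k\leq A\eps Q$ elements, and~\eqref{eq::depleted} follows.

\medskip

It remains to follow the game through Stage II. Every index is of at least one of the following three types.

First, $i$ may be ripe at the end of Stage I. By Property (a) there are fewer than $2N$ such indices, so they are among the first $2N$ on our list. Waiter can win through one of them only if $\mathcal E_2$ occurs.

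Second, $i$ may be not ripe at the end of Stage I, with fewer than $s$ of its blocks contained in $D$. By~\eqref{eq::depleted} and Property (b), there are fewer than $2N$ such indices. By $(*)$, the conditional probability that Waiter wins through one of them is at most $2/N$.

Third, at least $s$ blocks of $e_i$ may be contained in $D$. In each such block $Y_{i,j}$ no cell is hit and every cell has at most $k'$ free elements. Hence the position on $Y_{i,j}\times[k]$ has value at most $\val_b(\cG'[k'])\leq1/2$ for the family $\cG_{i,j}[k]$. The blocks of $e_i$ are pairwise disjoint, so Lemma~\ref{lem::product} applies to an $s$-tuple of them. It shows that Waiter wins through $i$ with conditional probability at most $2^{-s}$. By~\eqref{eq::sizes}, the total over all indices of this type is at most $|I|2^{-s}\leq1/8$.

Altogether, Waiter wins with probability at most
$$
\Pr[\mathcal E_1]+\Pr[\mathcal E_2]+\frac2N+\frac18\leq\frac14+\frac4N\leq\frac12\,. \qedhere
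$$
\end{proof}

\section{Small bias, large bias and graph properties}\label{sec::proofs}

Both basic constructions start from the family of all non-empty subsets of a set of size $M$. A uniformly random singleton shows that this family is $(1/M)$-spread, and so also $(2/M)$-spread. If every cell has a single element, then one step of the construction is enough.

\begin{proof}[Proof of Theorem~\ref{th::smallBias}]
Use the parameters $M=m=KQ$ and $A=256K$, so that $N=(512K)^{3KQ}$. Let $\cG'$ be the family of non-empty subsets of $[M]$, and let $\cF$ be the family $\cG$ defined in~\eqref{eq::construction}. By Lemma~\ref{lem::spread}, $\cF$ is $(3/(KQ))$-spread, and the bound on $q(\cF)$ follows from Lemma~\ref{lem::spreadFacts}(i).

Since $A\eps Q=1\leq Q/2$, we may apply Lemma~\ref{lem::step} with $k=1$. Here $k'=0$, so its hypothesis holds trivially. Identifying $\cG[1]$ with $\cF$, we obtain $\val_b(\cF)\leq1/2$. Proposition~\ref{prop::derandomize} now gives $b(\cF)\leq b$.
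\end{proof}

For large biases we use cells with about $Q/2$ elements. Each step takes only $\lceil\eps Q\rceil$ of them away from Waiter, so we iterate $1/(2\eps)$ times. The spread parameter is multiplied by $1+\eps$ in each step, and thus by less than $2$ overall.

\begin{proof}[Proof of Theorem~\ref{th::largeBias}]
Let $M=K$ and $A=J=128K$, so that $A\eps=J\eps=1/2$. Let $N_0=K$ and let $\cG_0$ be the family of non-empty subsets of $[N_0]$. For $j=1,\ldots,J$, let $\cG_j$ be obtained from $\cG'=\cG_{j-1}$ by~\eqref{eq::construction}, with $m=N_{j-1}$. It is a family on $N_j=(256K)^{3N_{j-1}}$ cells. Put $L=N_J$, and note that none of this depends on $b$. Since $N_{j-1}\geq K$ is large, we have $N_j\leq2^{2^{N_{j-1}}}$. Hence $\log^*L\leq2J+\log^*K\leq257K$.

Given $b$, let $t=\lfloor Q/2\rfloor$, so that $b/2\leq t\leq b$, and let $\cF=\cG_J[t]$. The board has $Lt\leq Lb$ elements. A minimal member of $\cF$ has at most one element in each cell, so $\ell(\cF)\leq L$. By Lemma~\ref{lem::spread} and induction, $\cG_J$ is $p$-spread for
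$$
p=(1+\eps)^J\cdot\frac2K\leq\frac{2\sqrt e}{K}\,.
$$
By Lemma~\ref{lem::spreadFacts}(iii), $\cF$ is $(p/t)$-spread, and $p/t\leq7/(Kb)$. This proves the bound on $q(\cF)$.

Next, we show by induction on $j$ that
\begin{equation}\label{eq::induction}
\val_b(\cG_j[k])\leq1/2\qquad\text{for every integer }0\leq k\leq\min\{t,\,j\lceil\eps Q\rceil\}.
\end{equation}
This is trivial for $k=0$, which covers the case $j=0$. Let $j\geq1$ and $k\geq1$. Then $k\leq t\leq Q/2=A\eps Q$, and the number $k'$ of Lemma~\ref{lem::step} is at most $\min\{t,(j-1)\lceil\eps Q\rceil\}$. So that lemma and the induction hypothesis give~\eqref{eq::induction}. Since $J\lceil\eps Q\rceil\geq Q/2\geq t$, we conclude that $\val_b(\cF)\leq1/2$. By Proposition~\ref{prop::derandomize}, $b(\cF)\leq b$.

Finally, for any positive bias $b'\leq t-1$, Waiter can offer $b'+1$ elements of each cell in turn. Then every cell is hit and he wins. Hence $b(\cF)\geq t\geq b/2$.
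\end{proof}

To pass to graph properties, we take many disjoint copies of one of the games above. By Lemma~\ref{lem::product}, Waiter's chance of winning all of them is so small that we can afford to let him relabel the vertices.

\begin{proof}[Proof of Theorem~\ref{th::graphs}]
Let $\cF$ be a $p$-spread increasing family on a set $X$ with $\val_b(\cF)\leq1/2$. Put $z=\lceil n\log_2n\rceil$ and suppose that $z|X|\leq\binom n2$. Choose pairwise disjoint sets $X_1,\ldots,X_z\subseteq E(K_n)$ of size $|X|$, and place a copy $\cF_j$ of $\cF$ on each $X_j$. Let $\cB$ be the family of graphs $G$ on $[n]$ with $E(G)\cap X_j\in\cF_j$ for every $j\in[z]$. Let $\cA$ be the family of graphs on $[n]$ which are isomorphic to a member of $\cB$. Then $\cA$ is a non-trivial monotone increasing graph property.

By Lemma~\ref{lem::spreadFacts}(ii), $\cB$ is $p$-spread. Hence so is $\cA\supseteq\cB$, and $q(\cA)\leq p$. On the other hand, $\cA$ is the union of the images of $\cB$ under the $n!$ permutations of $[n]$. By Lemma~\ref{lem::product}, for any strategy of Waiter in the relaxed game, Client's graph ends up in a given image with probability at most $2^{-z}$. Therefore
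$$
\val_b(\cA)\leq n!\,2^{-z}\leq n!/n^n\leq1/2,
$$
and $b(\cA)\leq b$ by Proposition~\ref{prop::derandomize}. It remains to choose $\cF$.

For (i), take the family constructed in the proof of Theorem~\ref{th::smallBias}, with $b=1$ and $K=\lfloor\ln n/(20\ln\ln n)\rfloor$. Then $|X|=(512K)^{6K}\leq\sqrt n$, so $z|X|\leq\binom n2$. Moreover, $p=3/(2K)=O(\ln\ln n/\ln n)$.

For (ii), take the family constructed in the proof of Theorem~\ref{th::largeBias}, with $K=\lfloor(\log^*n)/300\rfloor$. For large $n$ we have $\log^*L\leq257K\leq\log^*n-3$, whence $L\leq\log_2\log_2n$. Thus $z|X|\leq zLn/\ln^2n\leq\binom n2$, and $p\leq7/(Kb)=O(1/(b\log^*n))$. With any positive bias $b'\leq t-1$, Waiter can hit every cell of every copy as before. Hence $b(\cA)\geq t\geq b/2$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec::openprob}

\noindent\textbf{The size of the gap}. We have shown that the ratio between $1/q(\cF)$ and $b(\cF)$ is unbounded at every scale of the bias, but we have not determined how fast it can grow. Our lower bound is nearly logarithmic in $\ell(\cF)$ in the unbiased game, and only of order $\log^*\ell(\cF)$ for large biases. The slow growth has a clear source. A block of $m$ cells escapes Client entirely with probability exponentially small in $m$, so each step of the construction exponentiates the number of cells. We do not know whether this is inherent.

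\begin{question}
Is there a constant $\alpha>0$ such that every increasing family $\cF$ on $X$ with $b(\cF)\geq\ln|X|$ satisfies $b(\cF)\geq\alpha/(q(\cF)\log^*\ell(\cF))$?
\end{question}

By Theorem~\ref{th::largeBias}, such a bound would be best possible up to the value of $\alpha$.

\bigskip

\noindent\textbf{Containing a single graph}. The properties in Theorem~\ref{th::graphs} are defined by a long list of graphs. In the Hamiltonicity game of~\cite{BHKL} and in the fixed graph games of~\cite{BHL,Nen1}, all minimal winning sets are isomorphic. Our construction says nothing about this case.

\begin{question}
Does Conjecture~\ref{conj::Nenadov} hold, with one constant $\alpha$ for all $n$ and all $H\subseteq K_n$, for the property of containing a copy of $H$?
\end{question}

\bigskip

\noindent\textbf{Graph properties with larger bias}. The union bound over permutations in the proof of Theorem~\ref{th::graphs} needs about $n\log_2n$ disjoint copies of a game, and this restricts the bias to $o(n/\ln n)$. It would be interesting to decide whether Conjecture~\ref{conj::Nenadov} holds for graph properties whose threshold bias is at least linear in $n$.

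\end{document}
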